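\documentclass[a4paper, leqno, 11pt]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Res}{Res}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[The Newton stratification at Iwahori level]{The Newton stratification on Shimura varieties with Iwahori level structure at unramified primes}
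\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}

\begin{abstract}
We prove a dimension formula for Newton strata at Iwahori level which applies to all Dynkin types. If the minuscule cocharacter has enough non-central components, the codimension of a stratum is the distance from its $\sigma$-conjugacy class to the nearest unramified class above it. Without this hypothesis we show that, for unramified groups, the codimension is bounded in terms of the Dynkin type alone, and that for Weil restrictions of split groups the stratum of every unramified class has full dimension. We apply this to Hilbert--Siegel moduli spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, $g\geq 1$, and let $E$ be a totally real field of degree $f$ in which $p$ is inert. Write $\cA$ for the Hilbert--Siegel moduli space over $\overline{\mathbb F}_p$. It classifies abelian varieties of dimension $gf$ with an action of $O_E$, a prime-to-$p$ polarization and a prime-to-$p$ level structure. Let $\pi:\cA_I\to\cA$ be the corresponding space with Iwahori level structure at $p$. Both spaces have dimension $fg(g+1)/2$, and $\pi$ is proper and surjective.

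The slopes of such an abelian variety are $a_1/f\geq\dots\geq a_{2g}/f$, each repeated $f$ times, with $a_i+a_{2g+1-i}=f$. We record them in the concave polygon $\xi(i)=a_1+\dots+a_i$, and denote the Newton strata by $\cA^\xi$ and $\cA_I^\xi=\pi^{-1}(\cA^\xi)$. On $\cA$ they are well understood.

\begin{theorem}[Hamacher \cite{Ham3}]\label{hyperspecial}
The closure of $\cA^\xi$ is the union of the $\cA^{\xi'}$ with $\xi'\leq\xi$, and $\cA^\xi$ has pure codimension $\sum_{i=1}^g\lceil if-\xi(i)\rceil$.
\end{theorem}

Thus the codimension measures the distance from $\xi$ to the ordinary polygon. Both statements fail on $\cA_I$. For $f=1$, G\"ortz and Yu \cite{GY} computed the dimension of the supersingular locus for even $g$, and Hamacher \cite{Ham1} determined the dimensions and closures of the coarser $p$-rank strata. For $f>1$ the ordinary locus is not even dense (Stamm \cite{Sta}, Hartwig \cite{Har}, He--Nie \cite{HN}).

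We show that on $\cA_I$ the role of the ordinary polygon is taken over by \emph{all} polygons with integral slopes. Let $\xi^+$ be the lowest Newton polygon with $\xi^+\geq \xi$ whose slopes $a_i$ are integers, and put
\[
 \delta(\xi)=\sum_{i=1}^g\lceil \xi^+(i)-\xi(i)\rceil,\qquad |\xi|=\sum_{i=1}^g(2\xi(i)-if).
\]

\begin{theorem}\label{HS}
\emph{(1)} For every $\xi$ we have $\codim\cA_I^\xi\leq\delta(\xi)$. In particular every $\xi$ with integral slopes is the generic Newton polygon of an irreducible component of $\cA_I$. \smallskip\\
\emph{(2)} If $f\geq 2\delta(\xi)+|\xi|-1$, then $\codim\cA_I^\xi=\delta(\xi)$. \smallskip\\
\emph{(3)} The supersingular locus of $\cA_I$ has codimension $0$ if $f$ is even, and codimension $\lfloor (g+1)^2/4\rfloor$ if $f$ is odd and $f\geq 2\lfloor (g+1)^2/4\rfloor-1$.
\end{theorem}

This is a special case of a group theoretic result. Let $G$ be a connected reductive group over a non-archimedean local field $F$ which splits over an unramified extension. Let $\mu$ be a minuscule cocharacter and $[b]\in B(G,\mu)$ a class with Newton point $\nu$. Rapoport \cite{Ra} attaches to these data a union $X(\mu,b)$ of affine Deligne--Lusztig varieties in the affine flag variety. The group theoretic codimension of the Newton stratum is the integer
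\[
 c(b)=\pr{2\rho}{\mu-\nu}-\dim X(\mu,b).
\]
It depends only on the adjoint group and is additive over simple factors. So assume $G=\Res_{F'/F}G'$, where $F'/F$ is unramified of degree $f$ and $G'$ is absolutely simple and adjoint. Write $\mu=(\mu_1,\dots,\mu_f)$ and
\[
 d=\#\{j;\ \mu_j\neq 0\}.
\]
Let $H$ be the quasi-split inner form of $G'$. We identify $B(G)$ with $B(H)$ as in \ref{chains}, and call the classes of the translations $t^\lambda$ of $H$ \emph{unramified}. Put
\begin{equation}\label{delta}
 \delta(b)=\min\left\{\pr{\rho}{\lambda-\nu}+\tfrac12\df(b);\ \lambda\text{ dominant},\ [b]\leq[t^\lambda]\right\},
\end{equation}
where $\df(b)$ is the defect of $b$ in $H$. By Chai's formula (\cite{Ch}, \cite{Ko2}, \cite{Ham3}), $\delta(b)$ is the number of steps in the poset $B(H)$ from $[b]$ up to the nearest unramified class.

\begin{theorem}\label{main}
\emph{(1)} We have $c(b)\geq 0$ and $c(b)\geq\min\{\delta(b),\, d/2-\pr{\rho}{\nu}\}$. \smallskip\\
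\emph{(2)} If $d\geq 2\delta(b)+\pr{2\rho}{\nu}$, then
\[
 \dim X(\mu,b)=\pr{2\rho}{\mu-\nu}-\delta(b).
\]
\emph{(3)} If $G'$ is split, then $c(b)\leq\delta(b)$ for all $b$ and all $d$. In particular $\dim X(\mu,b)=\pr{2\rho}{\mu-\nu}$ for every unramified $b$. \smallskip\\
\emph{(4)} If $G$ is quasi-split, then $c(b)$ is bounded by a constant which depends only on the Dynkin type of $H$, and not on $f$, $\mu$ or $b$.
\end{theorem}

For basic $b$ the hypothesis in (2) says only that $d$ exceeds a bound depending on the Dynkin type. Division algebras, unitary and orthogonal groups and the exceptional types are all allowed.

The closest earlier results are the following. He and Yu \cite{HY} and Sadhukhan \cite{Sa} computed $\dim X(\mu,b)$ under regularity hypotheses on $\mu$, which a minuscule $\mu$ cannot satisfy outside type $A_1$. G\"ortz, He and Rapoport \cite{GHR} studied when the basic locus has the maximal possible dimension; the last statement of (3) extends this phenomenon to non-basic classes. Shimada \cite{Sh} records that for the basic locus at Iwahori level no general formula is known or conjectured. Theorem \ref{main} does not settle every case. For a class which is not unramified and violates the hypothesis of (2), it gives in general only bounds. Some such hypothesis is necessary: for $f=1$ and even $g$ the supersingular locus has codimension $g/2<\lfloor (g+1)^2/4\rfloor$ by \cite{GY}.

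Our approach is to view a point of $X(\mu,b)$ as a Frobenius-periodic chain of alcoves, and to count such chains with the folded galleries of G\"ortz, Haines, Kottwitz and Reuman \cite{GHKR1}, \cite{GHKR2}. The new ingredient is a dichotomy. Either each of the $d$ non-trivial steps of the chain loses at least half a dimension, or some step is completely folded. In the second case one alcove of the chain is in general position around a special vertex, and the count reduces to the affine Grassmannian. For the opposite inequality we construct suitable Kottwitz--Rapoport (KR) strata by a greedy algorithm.

Section 1 fixes the notation and recalls the tools. Theorem \ref{main} is proved in section 2. In section 3 we locate the top-dimensional components among the KR strata, deduce Theorem \ref{HS} and draw consequences for closures.

\section{Background}

\subsection{Group theoretic notation}
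The dimension of $X(\mu,b)$ is unchanged on passing to the adjoint group \cite{GHN}. It depends only on the Iwahori--Weyl group with its Frobenius action, by He's description in terms of class polynomials (\cite{He1}, Thm.~6.1, and \cite{He2}). We therefore work in equal characteristic.

Let $F'=\mathbb F_q((t))$, $k=\overline{\mathbb F}_q$, $O=k[[t]]$ and $L=k((t))$. We regard $H$ as a group over $\mathbb F_q$, with Frobenius $\sigma$ and a $\sigma$-stable Borel pair $T\subset B$. Denote by $R\supset R^+$ the roots and positive roots, by $N$ the cardinality of $R^+$ and by $W$ the Weyl group. From now on $\rho$ and $\rho^\vee$ are the half sums of the positive roots and coroots of $H$. Let $K=H(O)$, let $I\subset K$ be the preimage of $B$ and $K_1\subset I$ the kernel of $K\to H(k)$. Relative positions in $\Fl=H(L)/I$ and $\Gr=H(L)/K$ are denoted by $\inv$.

The extended affine Weyl group is $\tW=X_*(T)\rtimes W=W_a\rtimes\Omega$, with length function $\ell$. The group $\Omega\cong\pi_1(H)$ acts on $\Fl$ on the right, and permutes the special vertices of the base alcove transitively. An affine root $a$ is positive if its root subgroup $U_a$ lies in $I$. The simple affine root belonging to a simple affine reflection $s$ is denoted by $a_s$.

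For rational coweights, $\nu\leq\nu'$ means that $\nu'-\nu$ is a non-negative combination of simple coroots. We write $\lambda\preceq\lambda'$ if moreover the coefficients are integers. The $\sigma$-average of $\lambda$ is $\lambda^\diamond$. The coweight $0$ counts as minuscule. The set $\Adm(\mu_j)$ consists of the elements below some $t^\eta$, $\eta\in W\mu_j$, in the Bruhat order. It is stable under conjugation by $\Omega$.

A class $[b]\in B(H)$ is determined by its dominant Newton point $\nu$ and its Kottwitz point $\kappa(b)\in\Omega_\sigma$. We have $[b]\leq[t^\lambda]$ if and only if $\kappa(b)=\kappa(t^\lambda)$ and $\nu\leq\lambda^\diamond$. The defect $\df(b)$ is the $F'$-rank of $H$ minus that of the $\sigma$-centralizer of $b$. For dominant $\lambda$ let $X_\lambda(b)=\{x\in\Gr;\ \inv(x,b\sigma(x))=\lambda\}$.

\begin{theorem}[\cite{Ga}, \cite{GHKR1}, \cite{Vi}, \cite{Ham2}]\label{grass}
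$X_\lambda(b)$ is non-empty if and only if $[b]\leq[t^\lambda]$. In this case its dimension is $\pr{\rho}{\lambda-\nu}-\frac12\df(b)$.
\end{theorem}

\subsection{Chains of alcoves}\label{chains}
We may identify $G'(L)$ with $H(L)$ so that its Frobenius becomes $\mathrm{Ad}(\tau)\circ\sigma$ for some $\tau\in\Omega$, with $\tau=1$ if $G$ is quasi-split. Then $G(L)=H(L)^f$, the factors being permuted cyclically by Frobenius. Each class in $B(G)$ has a representative $(1,\dots,1,b\tau^{-1})$, and sending it to $[b]$ identifies $B(G)$ with $B(H)$. The number $\pr{2\rho}{\nu}$ is the same for both groups. Take the $\mu_j$ dominant and put
\[
 \bar\mu=\mu_1+\dots+\mu_f,\qquad D=\pr{2\rho}{\bar\mu}.
\]
The condition $[b]\in B(G,\mu)$ becomes $\kappa(b)=\kappa(t^{\bar\mu}\tau)$ and $\nu\leq\bar\mu^\diamond$.

Let $\Phi(x)=b\sigma(x)\tau^{-1}$ for $x\in\Fl$. For $w=(w_1,\dots,w_f)\in\tW^f$ let
\[
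 X_w(b)=\{(x_0,\dots,x_f)\in\Fl^{f+1};\ \inv(x_{j-1},x_j)=w_j,\ x_f=\Phi(x_0)\}.
\]
Up to universal homeomorphism, $X(\mu,b)$ is the union of the $X_w(b)$ for $w\in\Adm(\mu)=\prod_j\Adm(\mu_j)$. These pieces are its KR strata. We write $\ell(w)=\sum_j\ell(w_j)$, and extend the sequences to all $j\in\ZZ$ by $x_{j+f}=\Phi(x_j)$ and $w_{j+f}=\tau\sigma(w_j)\tau^{-1}$.

Multiplying all $x_j$ on the right by $\omega\in\Omega$ replaces $\tau$ by $\omega^{-1}\tau\sigma(\omega)$. Hence we are free to change $\tau$ within its class in $\Omega_\sigma$.

\subsection{The orbits attached to $b$}\label{orbits}
The following construction is from \cite{GHKR2}, \S\S 7 and 11. Let $P=MU$ be the standard parabolic subgroup whose Levi factor is the centralizer of $\nu$, and let $I_M=I\cap M(L)$. By \cite{Ko1} we may choose $b$ to represent an element of length zero in the extended affine Weyl group of $M$, with Newton point $\nu$. Then $\varphi(g)=b\sigma(g)b^{-1}$ preserves $I_M$ and
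\[
 I_P=I_M\cdot U(L).
\]
By the Iwasawa decomposition and the Bruhat decomposition of $M(L)$, the flag variety is the disjoint union of the orbits $S_y=I_P\,yI/I$, $y\in\tW$. The map $\Phi$ preserves $\tW\subset\Fl$, and $\Phi(S_y)=S_{\Phi(y)}$.

The group $I_P$ has convenient bounded subgroups. On the standard apartment, $b\sigma$ is the composite of the translation $t^\nu$ and a commuting isometry of finite order. The latter preserves the closed alcove of $M$ belonging to $I_M$, hence fixes a point $z$ of it. Put $z_n=(b\sigma)^{-n}z$. Let $Q_n$ and $Q_{n,r}$, for $r>0$, be the intersections of $I_P$ with the parahoric subgroup and the Moy--Prasad subgroups at $z_n$. Since $t^\nu$ centralizes $M$ and contracts $U(L)$, we have
\begin{equation}\label{contract}
 \varphi(Q_n)=Q_{n-1}\subset Q_n,\qquad \varphi(Q_{n,r})=Q_{n-1,r}\subset Q_{n,r}.
\end{equation}
The quotients $Q_n/Q_{n,r}$ are smooth connected algebraic groups. Every bounded subset of an $I_P$-orbit lies in one $Q_n$-orbit for large $n$. The $Q_n$-orbit of $yI$ is an affine space, parametrized by the product of the $U_a\subset Q_n$ which do not fix $yI$.

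Let $\Psi$ be the set of affine roots $a$ with $U_a\subset I_P$. It is closed under addition of roots and contains exactly one of $a$ and $-a$ for each $a$.

\begin{definition}
A simple affine reflection $s$ is a \emph{descent} of $y\in\tW$ if $ya_s\notin\Psi$. We call $y$ \emph{special} if there is a special vertex of the base alcove such that all simple affine reflections fixing it are descents of $y$.
\end{definition}

Consider the projective line $\{x;\ \inv(yI,x)\leq s\}$. The action of $U_{\pm ya_s}$ on it shows:
\begin{equation}\label{panel}
\begin{array}{l}
 \text{if $s$ is not a descent of $y$, all its points except $yI$ lie in $S_{ys}$;}\\
 \text{if $s$ is a descent of $y$, all its points except $ysI$ lie in $S_{y}$.}
\end{array}
\end{equation}
Let $\Psi_y$ be the set of $a\in\Psi$ such that $U_a$ fixes $yI$, and put $h(y)=\#(\Psi_1\setminus\Psi_y)-\#(\Psi_y\setminus\Psi_1)$. Then $h(y\omega)=h(y)$ for $\omega\in\Omega$. Moreover $h(ys)=h(y)-1$ if $s$ is a descent of $y$, and $h(ys)=h(y)+1$ otherwise. Finally,
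\begin{equation}\label{height}
 h(\Phi(y))=h(y)+\pr{2\rho}{\nu}.
\end{equation}
Indeed $b\sigma$ permutes $\Psi$ and maps $\Psi_y$ to $\Psi_{\Phi(y)}$, so $h(\Phi(y))-h(y)$ does not depend on $y$. A power $(b\sigma)^n$ acts as $t^{n\nu}$, for which the difference is $n\pr{2\rho}{\nu}$.

\section{The dimension of the Newton strata}

\subsection{Combinatorics of translations}

\begin{lemma}\label{support}
Let $\eta\neq0$ be a coweight and write $t^\eta=u\omega$ with $u\in W_a$, $\omega\in\Omega$. At most one simple affine reflection is missing from a reduced expression of $u$. If $s$ is missing, then the vertex of the base alcove opposite to the wall of $s$ is special.
\end{lemma}

\begin{proof}
Suppose that $s$ is missing, and let $v$ be the opposite vertex. Then $u$ fixes $v$. So $v'=\omega^{-1}v$ is a vertex of the base alcove with $t^\eta v'=v$, and $v'\neq v$. A root is integral at $v$ if and only if it is integral at $v'$. Every wall of the alcove contains $v$ or $v'$. Hence all simple roots are integral at $v$, and $v$ is special.

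Two missing reflections would give vertices $v_1\neq v_2$ with $v_1-v_1'=v_2-v_2'$. As the vertices are affinely independent, this forces $v_1=v_1'$, a contradiction.
\end{proof}

\begin{lemma}\label{step}
Let $w,y,y'\in\tW$, and assume that $\{x\in S_{y'};\ \inv(x,yI)=w\}$ is non-empty of dimension $e$. Then
\[
 e\leq\ell(w)+h(y')-h(y)\qquad\text{and}\qquad 2e\leq2\ell(w)+h(y')-h(y).
\]
If $w$ is a non-trivial translation and the second inequality is an equality, then $y$ is special.
\end{lemma}

\begin{proof}
Choose a reduced expression $w^{-1}=s_1\cdots s_n\omega$. The points $x$ with $\inv(x,yI)=w$ correspond bijectively to the galleries of type $(s_1,\dots,s_n)$ starting at $yI$. By (\ref{panel}), a step of type $s$ from a point of $S_z$ is of one of three kinds.
\begin{itemize}
 \item $s$ is not a descent of $z$. The step leads to $S_{zs}$, with an $\mathbb A^1$ of choices.
 \item $s$ is a descent of $z$ and the step leads to $S_{zs}$. There is one choice.
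 \item $s$ is a descent of $z$ and the step stays in $S_z$. There is a $\mathbb G_m$ of choices.
\end{itemize}
Fix the sequence of kinds, with $n_+$ steps of the first kind and $n_-$ of the second. These galleries form a family of dimension $n-n_-$, and $h(y')-h(y)=n_+-n_-$. Both inequalities follow. Equality in the second requires a sequence with $n_+=n_-=0$. Then every $s_i$ is a descent of $y$, and we apply Lemma \ref{support} to $w^{-1}$.
\end{proof}

Next we describe the greedy algorithm. Given a dominant coweight $\lambda$, put $\lambda_f=\lambda$. For $j=f,\dots,1$ choose $u\in W$ fixing $\lambda_j$ such that $\eta_j=u\mu_j$ is antidominant for the roots orthogonal to $\lambda_j$, and put
\[
 \lambda_{j-1}=\lambda_j-\eta_j=u(\lambda_j-\mu_j).
\]
As $\eta_j$ is minuscule, $\lambda_{j-1}$ is dominant. So it is the dominant conjugate of $\lambda_j-\mu_j$. This is the familiar rule for the smallest constituent of a tensor product; in type $A$ it is Ryser's algorithm for $0$--$1$ matrices.

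\begin{lemma}\label{greedy}
We have $Kt^{\lambda_{j-1}}I\,t^{\eta_j}I=Kt^{\lambda_j}I$.
\end{lemma}

\begin{proof}
The cell $It^{\eta_j}I/I$ is the orbit of $t^{\eta_j}I$ under the groups $I\cap U_\alpha(L)$ with $\pr{\alpha}{\eta_j}=1$. It suffices to show that $t^{\lambda_{j-1}}$ conjugates these groups into $K$. This is clear for $\alpha>0$. For $\alpha<0$ the group is $U_\alpha(tO)$, so we need $\pr{\alpha}{\lambda_{j-1}}\geq-1$. Now $\pr{u^{-1}\alpha}{\mu_j}=1$, so $u^{-1}\alpha>0$. Since $u$ fixes $\lambda_j$, this forces $\pr{\alpha}{\lambda_j}=0$. Thus $\pr{\alpha}{\lambda_{j-1}}=-1$.
\end{proof}

If $\zeta$ is dominant and minuscule, then $t^\zeta It^{-\zeta}\subset K$, so $t^\zeta\in W\omega$ for a unique $\omega\in\Omega$.

\begin{lemma}\label{product}
Assume that $\lambda\preceq\bar\mu$ or that $\pr{2\rho}{\lambda}\leq d$. Then $\lambda_0$ is minuscule. If $t^{\lambda_0}\in W\omega_0$ with $\omega_0\in\Omega$, then the set $Y=\omega_0\,\overline{It^{\eta_1}I}\cdots\overline{It^{\eta_f}I}$ satisfies
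\[
 It^\lambda I\subset Y\subset\overline{Kt^\lambda K}.
\]
\end{lemma}

\begin{proof}
Once $\lambda_0$ is known to be minuscule, the second inclusion follows from Lemma \ref{greedy}. As $Y$ is stable under $I$ on both sides, for the first it suffices to show $t^\lambda\in Y$.

(a) \emph{The case $\lambda\preceq\bar\mu$.} Let $\Pi$ be the set of weights of the irreducible representation of the dual group with highest weight $\bar\mu-\mu_f$. The representation of highest weight $\bar\mu$ occurs in its tensor product with the one of highest weight $\mu_f$. Hence $\lambda-\eta\in\Pi$ for some $\eta\in W\mu_f$. If $\pr{\alpha}{\eta}=-1$ for a simple root $\alpha$, then $\pr{\alpha}{\lambda-\eta}\geq1$, so $\lambda-s_\alpha\eta=\lambda-\eta-\alpha^\vee$ lies in $\Pi$ too. Repeating this we get $\lambda-\mu_f\in\Pi$, that is, $\lambda_{f-1}\preceq\bar\mu-\mu_f$. By induction $\lambda_0=0$. Thus $\omega_0=1$ and $t^\lambda=t^{\eta_1}\cdots t^{\eta_f}\in Y$.

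(b) \emph{The case $\pr{2\rho}{\lambda}\leq d$.} The function $\epsilon(\zeta)=\sum_{\alpha\in R}\max\{\pr{\alpha}{\zeta}-1,0\}$ is $W$-invariant and vanishes exactly on minuscule coweights. Negative roots do not contribute to $\epsilon(\lambda_j-\mu_j)=\epsilon(\lambda_{j-1})$, so $\epsilon(\lambda_{j-1})\leq\epsilon(\lambda_j)$. The term of the highest root shows that the inequality is strict if $\mu_j\neq0$ and $\epsilon(\lambda_j)>0$. Since $\epsilon(\lambda)\leq d$, we get $\epsilon(\lambda_0)=0$.

Let $m$ be maximal with $\epsilon(\lambda_m)=0$. At most $\epsilon(\lambda)$ indices $j>m$ have $\mu_j\neq0$. So the number of $j\leq m$ with $\mu_j\neq0$ is at least
\[
 n:=\pr{2\rho}{\lambda}-\epsilon(\lambda)=\#\{\alpha\in R^+;\ \pr{\alpha}{\lambda}>0\}.
\]
For $j\leq m$ write $t^{\lambda_j}=u_j\omega_j$ with $u_j\in W$, $\omega_j\in\Omega$. Then
\[
 v_j:=\omega_{j-1}t^{\eta_j}\omega_j^{-1}=u_{j-1}^{-1}u_j
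\]
lies in $W$ and is the $W_a$-component of the translation $\omega_{j-1}t^{\eta_j}\omega_{j-1}^{-1}$. If $\mu_j\neq0$, it involves every simple reflection of $W$ by Lemma \ref{support}. We have $Y=Y'Y''$ with
\[
 Y'=\overline{Iv_1I}\cdots\overline{Iv_mI},\qquad Y''=\omega_m\overline{It^{\eta_{m+1}}I}\cdots\overline{It^{\eta_f}I},
\]
and $Y'$ contains every element of $W$ of length at most $n$. The set $Y''$ is closed, is stable under $I$ on both sides and contains $\omega_mt^{\lambda-\lambda_m}=u_m^{-1}t^\lambda$. So it contains the minimal element $z$ of $Wt^\lambda$. Write $t^\lambda=vz$ with $v\in W$. Then $\ell(v)$ is the number of walls through the origin which separate the base alcove from its translate by $t^\lambda$. This number is at most $n$. Hence $v\in Y'$ and $t^\lambda\in Y$.
\end{proof}

\subsection{The upper bound}
Let $w\in\tW^f$, and let $y=(y_j)_{j\in\ZZ}$ be a sequence in $\tW$ with $y_{j+f}=\Phi(y_j)$. Denote by $X_{w,y}\subset X_w(b)$ the set of chains with $x_j\in S_{y_j}$ for all $j$. Every subvariety of finite type of $X_w(b)$ is covered by finitely many such sets. Assume $X_{w,y}\neq\emptyset$, and put
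\[
 e_j=\dim\{x\in S_{y_{j-1}};\ \inv(x,y_jI)=w_j\},\qquad e=e_1+\dots+e_f.
\]
Applying $\Phi$ shows $e_{j+f}=e_j$. The next two lemmas are versions of the dimension count in \cite{GHKR2}, \S11. We include proofs, since our groups need not be split.

\begin{lemma}\label{transversal}
$\dim X_{w,y}\leq e$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of $(x_0,\dots,x_{f-1})\in S_{y_0}\times\dots\times S_{y_{f-1}}$ with $\inv(x_{j-1},x_j)=w_j$ for $1\leq j\leq f$, where now $x_f=y_fI$. Since $I_P$ is transitive on each $S_{y_j}$, we have $\dim\mathcal E=e$.

Let $V\subset X_{w,y}$ be a reduced subvariety of finite type. By \ref{orbits} we can write $x_f=a(x_f)\,y_fI$ on $V$, where $a$ is a morphism from a $Q_n$-orbit to a product of root subgroups of $Q_n$. Consider
\[
 \psi:V\to\mathcal E,\qquad (x_j)\mapsto\big(a(x_f)^{-1}x_j\big)_{0\leq j<f}.
\]
On $V$ we have $x_f=\Phi(x_0)$, so $a(x_f)$ has differential zero. Therefore $\psi$ is injective on tangent spaces, and its fibres are finite.
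\end{proof}

\begin{lemma}\label{lang}
Let $o'\in\Gr$, $o=b\sigma(o')$ and $Z_\lambda=\{x\in I_Po';\ \inv(x,o)=\lambda\}$. If $Z_\lambda\neq\emptyset$, then $X_\lambda(b)\neq\emptyset$ and $\dim Z_\lambda\leq\dim X_\lambda(b)$.
\end{lemma}

\begin{proof}
Choose $n$ with $Z_\lambda\subset Q_no'$, and $r$ such that $Q_{n,r}$ fixes $o'$. By (\ref{contract}), $\varphi$ induces an endomorphism of the connected group $Q=Q_n/Q_{n,r}$, and its differential is zero. So all $\varphi$-twisted conjugacy classes of $Q$ are open, and the Lang map $\mathcal L(g)=\varphi(g)^{-1}g$ is surjective. For $g\in Q_n$ we have
\[
 \inv(go',b\sigma(go'))=\inv(go',\varphi(g)o)=\inv(\mathcal L(g)o',o).
\]
Let $\tilde Z\subset Q$ be the preimage of $Z_\lambda$ under $g\mapsto go'$. This orbit map has fibres of constant dimension and sends $\mathcal L^{-1}(\tilde Z)$ into $X_\lambda(b)$. As $\dim\mathcal L^{-1}(\tilde Z)\geq\dim\tilde Z$, the claim follows.
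\end{proof}

We can now prove the dichotomy announced in the introduction.

\begin{proposition}\label{upper}
Assume $X_{w,y}\neq\emptyset$. \smallskip\\
\emph{(1)} $\dim X_{w,y}\leq\ell(w)-\pr{2\rho}{\nu}$. \smallskip\\
\emph{(2)} If $w\in\Adm(\mu)$ and no $y_j$ is special, then $\dim X_{w,y}\leq D-\pr{\rho}{\nu}-d/2$. \smallskip\\
\emph{(3)} If some $y_j$ is special, there is a dominant $\lambda$ with $[b]\leq[t^\lambda]$ and
\[
 \dim X_{w,y}\leq\ell(w)-\pr{2\rho}{\lambda}+\dim X_\lambda(b).
\]
If equality holds, then every class $[b']$ with $X_w(b')\neq\emptyset$ satisfies $[b']\leq[t^\lambda]$.
\end{proposition}

\begin{proof}
\emph{(1)} By (\ref{height}), the differences $h(y_{j-1})-h(y_j)$ for $1\leq j\leq f$ add up to $-\pr{2\rho}{\nu}$. Sum the first inequality of Lemma \ref{step} and apply Lemma \ref{transversal}.

\emph{(2)} Lemma \ref{step} gives $2e_j\leq2\pr{2\rho}{\mu_j}+h(y_{j-1})-h(y_j)$. If $\mu_j\neq0$ this inequality of integers is strict, because either $\ell(w_j)<\pr{2\rho}{\mu_j}$ or $w_j$ is a non-trivial translation. Hence $2e\leq2D-\pr{2\rho}{\nu}-d$.

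\emph{(3)} Choose $\omega\in\Omega$ such that all simple reflections of $W$ are descents of $y_j\omega$. Put $\omega'=\sigma^{-1}(\tau^{-1}\omega)$ and
\[
 o=y_j\omega K,\qquad o'=y_{j-f}\omega'K,
\]
so that $o=b\sigma(o')$. The points $x\in\Fl$ with $x\omega K=o$ form a flag variety of dimension $N$. Since $\Psi$ is closed, it contains $y_j\omega\alpha$ for every negative $\alpha\in R$. So $S_{y_j}$ contains a big cell of this flag variety.

Let $C$ be the variety of all chains $(x_{j-f},\dots,x_j)$ with $\inv(x_{i-1},x_i)=w_i$ and $x_j\omega K=o$; we impose no Frobenius condition. It is irreducible of dimension $N+\ell(w)$. By the previous paragraph, the subset $C^\circ$ on which $x_i\in S_{y_i}$ for all $i$ has dimension $N+e$.

The map $\theta:C\to\Gr$, $(x_i)\mapsto x_{j-f}\omega'K$, is equivariant under the stabilizer of $o$. The orbit $\{x;\ \inv(x,o)=\lambda\}$ of this group has dimension $\pr{2\rho}{\lambda}$. If $C_\lambda$ denotes its preimage, the fibres of $\theta$ over it have dimension $\dim C_\lambda-\pr{2\rho}{\lambda}$. Choose $\lambda$ with $\dim(C^\circ\cap C_\lambda)=N+e$. Then $\theta(C^\circ\cap C_\lambda)\subset Z_\lambda$. By Lemma \ref{lang} we have $X_\lambda(b)\neq\emptyset$, so $[b]\leq[t^\lambda]$, and
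\[
 N+e\leq\dim C_\lambda-\pr{2\rho}{\lambda}+\dim X_\lambda(b).
\]
Together with $\dim C_\lambda\leq N+\ell(w)$ and Lemma \ref{transversal}, this is the asserted inequality.

If equality holds, $C_\lambda$ is dense in $C$. Then $\inv(x_{j-f}\omega'K,x_j\omega K)\preceq\lambda$ for every chain in $C$ and, after translating by $H(L)$, for every chain with relative positions $w_i$. For a point of $X_w(b')$ we have $x_j\omega K=b'\sigma(x_{j-f}\omega'K)$. So $[b']\leq[t^\lambda]$ by Theorem \ref{grass}.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{lower}
Let $[b]\in B(G,\mu)$, and let $\lambda$ be dominant with $[b]\leq[t^\lambda]$. Assume that $\lambda\preceq\bar\mu$ or that $\pr{2\rho}{\lambda}\leq d$. Then
\[
 \dim X(\mu,b)\geq D-\pr{2\rho}{\lambda}+\dim X_\lambda(b).
\]
Equivalently, $c(b)\leq\pr{\rho}{\lambda-\nu}+\frac12\df(b)$.
\end{proposition}

\begin{proof}
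Let $\eta_j$, $\omega_0$ and $Y$ be as in Lemma \ref{product}. We have $\kappa(t^{\bar\mu}\tau)=\kappa(b)=\kappa(t^\lambda)=\kappa(t^{\bar\mu}\omega_0)$. By the end of \ref{chains} we may therefore assume $\tau=\sigma(\omega_0)$.

Consider the chains $(x_0,\dots,x_f)$ with $x_0=g\omega_0I$ for some $gI\in K/I$ and $\inv(x_{j-1},x_j)\leq t^{\eta_j}$. They form an irreducible projective variety of dimension $N+D$. Let $\mathcal Z$ be the variety of pairs consisting of such a chain and a coset $\gamma K_1\in H(L)/K_1$ with
\[
 x_f=\gamma\sigma(g)I,\qquad\text{that is,}\qquad x_f=\gamma\sigma(x_0)\tau^{-1}.
\]
It is a bundle over the variety of chains with fibre $I/K_1$. So it is irreducible of dimension $D+\dim H$. The projection
\[
 \mathcal Z\longrightarrow\overline{Kt^\lambda K}/K_1
\]
is proper, and its image consists of the cosets in $\bigcup_{g\in K}gY\sigma(g)^{-1}$. The target is irreducible of dimension $\pr{2\rho}{\lambda}+\dim H$.

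We claim that the projection is surjective. The variety of pairs $(\gamma K_1,gI)$ with $g\in K$ and $g^{-1}\gamma\sigma(g)\in It^\lambda I$ is irreducible of dimension $\pr{2\rho}{\lambda}+\dim H$. Its fibre over $\gamma=t^\lambda$ is non-empty. This fibre is finite by Proposition \ref{upper}(1), applied with $f=1$, $\tau=1$, $w=t^\lambda$ and the class $[t^\lambda]$. So this variety dominates the target. Since $It^\lambda I\subset Y$, the claim follows.

Thus all fibres of the projection have dimension at least $D-\pr{2\rho}{\lambda}$. For $aK\in X_\lambda(b)$ take $\gamma=a^{-1}b\sigma(a)$. Translation by $a$ embeds the fibre over $\gamma K_1$ into the fibre over $aK$ of the map
\[
 X(\mu,b)\to\Gr,\qquad(x_j)\mapsto x_0\omega_0^{-1}K.
\]
This gives the first inequality. The second is equivalent to it by Theorem \ref{grass}.
\end{proof}

\subsection{Calculation of $\dim X(\mu,b)$}

\begin{proof}[Proof of Theorem \ref{main}]
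\emph{(1)} Recall that $c(b)=D-\pr{2\rho}{\nu}-\dim X(\mu,b)$, and that $\ell(w)\leq D$ on $\Adm(\mu)$. Proposition \ref{upper}(1) gives $c(b)\geq0$. Choose $X_{w,y}$ of dimension $\dim X(\mu,b)$. If no $y_j$ is special, Proposition \ref{upper}(2) gives $c(b)\geq d/2-\pr{\rho}{\nu}$. Otherwise Proposition \ref{upper}(3) and Theorem \ref{grass} give $c(b)\geq\pr{\rho}{\lambda-\nu}+\frac12\df(b)\geq\delta(b)$.

\emph{(2)} By (1) we have $c(b)\geq\delta(b)$. If $\lambda$ attains the minimum in (\ref{delta}), then
\[
 \pr{2\rho}{\lambda}=2\delta(b)+\pr{2\rho}{\nu}-\df(b)\leq d.
\]
So $c(b)\leq\delta(b)$ by Proposition \ref{lower}.

\emph{(3)} Here $\tau=1$ and $\sigma$ acts trivially on $X_*(T)$. So $[b]\leq[t^\lambda]$ means that $\nu\leq\lambda$ and that $\lambda-\bar\mu$ lies in the coroot lattice. The set of dominant $\lambda$ with these properties contains $\bar\mu$. It is closed under taking the coefficientwise minimum in the basis of simple coroots, because the off-diagonal entries of the Cartan matrix are non-positive (cf.\ \cite{Ste}). So it has a least element $\lambda$. This element attains the minimum in (\ref{delta}) and satisfies $\lambda\preceq\bar\mu$. Now apply Proposition \ref{lower}.

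\emph{(4)} Here $\tau=1$. Let $\lambda$ be minimal among the dominant $\lambda\preceq\bar\mu$ with $\nu\leq\lambda^\diamond$. Write $\beta=\lambda^\diamond-\nu=\sum_i\beta_i\alpha_i^\vee$ in terms of the simple coroots; the $\beta_i$ are constant on $\sigma$-orbits. If $\beta_i\geq1$, then $\pr{\alpha_i}{\lambda}\leq1$, since otherwise $\lambda-\alpha_i^\vee$ would contradict minimality. Averaging over the orbit, we get $\pr{\alpha_i}{\beta}\leq\pr{\alpha_i}{\lambda^\diamond}\leq1$.

Write $\beta-2\rho^\vee=\gamma^+-\gamma^-$, where $\gamma^\pm\geq0$ have disjoint supports. For $i$ in the support of $\gamma^+$ we have $\beta_i>1$, hence
\[
 \pr{\alpha_i}{\gamma^+}=\pr{\alpha_i}{\beta}-2+\pr{\alpha_i}{\gamma^-}<0.
\]
A $W$-invariant scalar product is positive definite, so $\gamma^+=0$. Thus $\beta\leq2\rho^\vee$, and Proposition \ref{lower} gives $c(b)\leq\pr{\rho}{2\rho^\vee}+\frac12\dim T$.
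\end{proof}

\begin{remark}
Let $G'$ be any inner form of $\mathrm{PGL}_n$, and let $b$ be basic with $\kappa(b)=m\in\{0,\dots,n-1\}$. Then $2\delta(b)=m(n-m)+n-\gcd(m,n)$. As soon as $d$ is at least this number, the basic locus has codimension $\delta(b)$, whatever the individual signatures $\mu_j$ are.
\end{remark}

\section{Comparison between the KR stratification and the Newton stratification}

\subsection{Top-dimensional components}
We call $w\in\Adm(\mu)$ maximal if $\ell(w)=D$. The corresponding KR strata are open.

\begin{proposition}\label{top}
Assume $d>2\delta(b)+\pr{2\rho}{\nu}$, and let $w\in\Adm(\mu)$ satisfy $\dim X_w(b)=\dim X(\mu,b)$. Then $w$ is maximal. Moreover there is a $\lambda$ attaining the minimum in \emph{(\ref{delta})} such that $X_w(b')=\emptyset$ unless $[b']\leq[t^\lambda]$.
\end{proposition}

\begin{proof}
Choose $y$ with $\dim X_{w,y}=\dim X(\mu,b)=D-\pr{2\rho}{\nu}-\delta(b)$. This exceeds the bound of Proposition \ref{upper}(2), so some $y_j$ is special. For $\lambda$ as in Proposition \ref{upper}(3) we get
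\[
 D-\delta(b)\leq\ell(w)-\big(\pr{\rho}{\lambda-\nu}+\tfrac12\df(b)\big)\leq D-\delta(b).
\]
Hence $\ell(w)=D$, the minimum is attained at $\lambda$, and the last statement of Proposition \ref{upper}(3) applies.
\end{proof}

\subsection{The Hilbert--Siegel moduli space}

\begin{proof}[Proof of Theorem \ref{HS}]
Let $b$ be the class belonging to $\xi$. By \cite{Ma} and \cite{Ham3}, the stratum $\cA^\xi$ is, up to a finite surjective morphism, the product of an Igusa variety of dimension $\pr{2\rho}{\nu}$ and a sufficiently large truncation of the Rapoport--Zink space. An Iwahori level structure depends only on the $p$-divisible group. Pulling back along $\pi$ therefore gives $\dim\cA_I^\xi=\dim X(\mu,b)+\pr{2\rho}{\nu}$, that is, $\codim\cA_I^\xi=c(b)$.

Here $G'=\mathrm{PGSp}_{2g}$ is split and $d=f$. In the standard coordinates,
\[
 \mu_j=(\tfrac12,\dots,\tfrac12),\qquad\rho=(g,g-1,\dots,1),\qquad\nu=(a_i-\tfrac f2)_{1\leq i\leq g}.
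\]
So $\pr{2\rho}{\nu}=|\xi|$. The unramified classes are those with all $a_i\in\ZZ$, and $\xi^+$ corresponds to the least element $\lambda$ in the proof of Theorem \ref{main}(3). The coefficients of $\lambda-\nu$ in the basis of simple coroots are the numbers $\xi^+(i)-\xi(i)$. Thus $\delta(b)=\delta(\xi)$ by Kottwitz's formula for the defect \cite{Ko2}.

Now (1) is Theorem \ref{main}(3). Under the hypothesis of (2), Theorem \ref{main}(1) gives $c(b)\geq\delta(\xi)-\frac12$, and $c(b)$ is an integer. For (3), the supersingular polygon is $\xi(i)=if/2$, so $|\xi|=0$. If $f$ is even, then $\xi^+=\xi$. If $f$ is odd, then $\xi^+(i)=i(f+1)/2$ for $i\leq g$, and $\delta(\xi)=\sum_{i=1}^g\lceil i/2\rceil=\lfloor(g+1)^2/4\rfloor$.
\end{proof}

\begin{remark}
For $g=2$, part (3) covers every $f\geq2$. The codimension is $0$ for even $f$ and $2$ for odd $f\geq3$, while it is $1$ for $f=1$ by \cite{GY}. So the bound on $f$ is sharp in this case. We do not know whether it is sharp for larger $g$.
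\end{remark}

\subsection{The relative position of Newton strata}
On the Siegel moduli space with Iwahori level, the closure of every second $p$-rank stratum is a union of $p$-rank strata \cite{Ham1}. For Newton strata on Hilbert--Siegel spaces this is rare.

\begin{corollary}
\emph{(1)} Suppose that $\xi$ has integral slopes or that $f>2\delta(\xi)+|\xi|$. If $\cA_I^\xi\subset\overline{\cA_I^{\xi'}}$, then $\xi\leq\xi'\leq\xi^+$. \smallskip\\
\emph{(2)} If $f$ is even, the supersingular locus is the only Newton stratum of $\cA_I$ whose closure is a union of Newton strata. \smallskip\\
\emph{(3)} Let $f>2\lfloor(g+1)^2/4\rfloor$ be odd. If $\overline{\cA_I^{\xi'}}$ is a union of Newton strata, then all slopes of $\xi'$ lie between $(f-1)/2$ and $(f+1)/2$.
\end{corollary}

\begin{proof}
\emph{(1)} We have $\xi\leq\xi'$ by Theorem \ref{hyperspecial}. If $\xi$ has integral slopes, then $\cA_I^\xi$ contains a non-empty open subset of $\cA_I$ by Theorem \ref{HS}(1), so $\xi'=\xi$. In the other case, Proposition \ref{top} shows that $\cA_I^\xi$ meets an open KR stratum on which all Newton polygons are at most $\xi^+$. This open set must meet $\cA_I^{\xi'}$.

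\emph{(2), (3)} Since $\pi$ is proper and surjective, Theorem \ref{hyperspecial} shows that $\overline{\cA_I^{\xi'}}$ meets the supersingular locus. If it is a union of strata, it contains this locus. Now apply (1) to the supersingular polygon.
\end{proof}

\end{document}
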